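# Kondo Lattice at Half Filling: Charge and Optical Gaps at Large Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half filled Kondo lattice with $M$ channels and quantum spins $S$ is considered on a bipartite lattice of any dimension. For any ratio of $|J|S$ to the bandwidth, any bound on $M/S$ and all sufficiently large finite $S$, charged states are proved to have a gap of order $|J|S$, uniformly in the volume. The optical conductivity vanishes below this gap at every wave vector, although spin excitations lie far lower. This excludes the three-magnon threshold and the $\omega^2$ pseudogap predicted for the chain at $k=\pi$. The limiting line shape for the chain is found. When $M$ also grows, its one-particle gap and optical edge tend to $|J|S$ and $2|J|S$.

---

This letter deals with the charge excitations of the Kondo lattice

$$
H=\sum_{x,y}\sum_{\alpha=1}^M T_{xy}\,c^+_{x\alpha a}c_{y\alpha a}+J\sum_x\sum_{\alpha=1}^M\vec\sigma_{x\alpha}\cdot\vec S_x,\qquad \vec\sigma_{x\alpha}=c^+_{x\alpha a}\vec\sigma_{ab}c_{x\alpha b}. \tag{1}
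$$

The $L$ sites form a bipartite graph with sublattice signs $\varepsilon_x=\pm1$. The hopping $T$ is real, symmetric and supported on the edges, and need not be periodic. The local spins have magnitude $S$, and $J\ne0$ has either sign. By the chain I mean a ring of even length with $T_{x,x\pm1}=-1/2$.

Tsvelik$^{1}$ described the spin sector of the chain by a semiclassical sigma model. In Ref. 2 he argued that the charge gap is about $|J|S$, but that spin excitations absorb at $k=\pi$. The absorption would start at three spin gaps for even $2S-M$ and behave as $\omega^2$ for odd $2S-M$. Numerical work$^{3}$ supports a charge gap proportional to $J$ in one and two dimensions.

Less has been proved. Lieb's spin reflection positivity$^{4}$ determines the spin of the ground state$^{5}$ and shows that the charge gap exceeds the spin gap,$^{6}$ which may itself vanish. Kennedy and Lieb$^{7}$ obtained a gap for static Ising moments. Grover$^{8}$ recently proved a charge gap for the Hubbard model on any graph, for an interaction larger than the bandwidth. I know of no published proof for the model (1) in which the dimension and the ratio of $|J|S$ to the bandwidth are both arbitrary.

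Here I give such a proof for large $S$. It confirms the estimate of the charge gap in Ref. 2 and corrects the result for the conductivity.

I consider $H$ on the whole Fock space and shift its lowest eigenvalue to zero. Each channel has a pseudospin$^{9}$

$$
I^-_{x\alpha}=\varepsilon_xc_{x\alpha\downarrow}c_{x\alpha\uparrow},\qquad I^3_{x\alpha}=\tfrac12(c^+_{x\alpha a}c_{x\alpha a}-1),
$$

and $\vec I_\alpha=\sum_x\vec I_{x\alpha}$ commutes with $H$. Call a state *neutral* if all $\vec I_\alpha$ annihilate it. Such a state has exactly $ML$ electrons. Call a state *odd* or *even* according to the parity of its electron number minus $ML$. Let $\Delta_1$ be the lowest energy of an odd state, and $\Delta_2$ the lowest energy of an even state orthogonal to the neutral ones. The conductivity in a ground state $|0\rangle$ is

$$
\sigma(\omega,k)=\frac{\pi e^2}{\omega L}\sum_\nu|\langle\nu|j_k|0\rangle|^2\,\delta(\omega-E_\nu),\qquad\omega>0,
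$$

where $j_k$ is a Fourier component of the bond currents. Put $m=|J|S$, $z_+=\max(z,0)$ and

$$
\beta_M=\min_{\lambda\ge0}\Big[\lambda+\frac M8(1-\lambda)_+^2\Big]=\begin{cases}M/8,&M\le4,\\ 1-2/M,&M\ge4,\end{cases}\qquad \beta_M'=\beta_M+\Big(1-\frac4{\sqrt M}\Big)_+ .
$$

**Theorem.** *Fix arbitrary positive numbers $t,v,d,K$ and $0<\delta<1/8$. Consider the models (1) with $\sum_y|T_{xy}|\le tm$ and $M\le KS$, on graphs whose balls of radius $\ell$ have at most $v(1+\ell)^d$ sites.*

*(i) There is an $S_0=S_0(t,v,d,K,\delta)$, independent of $L$, such that for $S\ge S_0$*

$$
\Delta_1\ge(\beta_M-\delta)\,m,\qquad \Delta_2\ge(\beta'_M-\delta)\,m, \tag{2}
$$

*and $\sigma(\omega,k)=0$ for $0<\omega<\Delta_2$ and all $k$.*

*(ii) For every $S$ one has $\Delta_1\le|J|(S+1)+\zeta$, where $\zeta$ is the smallest modulus of an eigenvalue of $T$.*

*(iii) For the chain, as $S,L\to\infty$ at fixed $m$,*

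$$
\frac{\sigma(\omega,\pi)}{Me^2}\to\frac12\left(\frac{\omega^2-4m^2}{4+4m^2-\omega^2}\right)^{1/2}\quad\text{for } 2m<\omega<2\sqrt{1+m^2}, \tag{3}
$$

*and the limit is zero elsewhere. The convergence is weak convergence of measures.*

The proof of (2) has three parts. I first reduce the gap to the smallness of one local matrix element. I then show that, in a large ball, a few channels move in a static classical texture of spins. Finally, reflection positivity shows that a texture with a level inside the gap costs a finite energy.

Set $m=1$ and $\vec N_x=-\mathrm{sgn}(J)\,\varepsilon_x\vec S_x/S$, so that the exchange term is $-\sum\varepsilon_x\vec\sigma_{x\alpha}\cdot\vec N_x$. Constants $C$ never depend on $L$, $M$ or $S$.

The reduction needs a Lieb–Robinson bound$^{10}$ which is uniform in $M$ and $S$. Let $O$ be an operator of norm one, even in the fermions. Let $u_x(\tau)$ be the largest of the norms $\|[q(\tau),O]\|$, where $q(\tau)=e^{i\tau H}qe^{-i\tau H}$ and $q$ runs over $c_{x\alpha a}$, $c^+_{x\alpha a}$ and $N_x^j$.

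The commutator $[H,c]$ consists of hopping and a bounded number of terms $Nc$. The commutator $[H,N]$ consists of $O(M)$ terms $Nc^+c$ with coefficients $O(1/S)$. Since $M\le KS$, the Leibniz rule gives

$$
u_x(\tau)\le u_x(0)+C\Big|\int_0^\tau\max_{\mathrm{dist}(x,y)\le1}u_y(\tau')\,d\tau'\Big| .
$$

If $x$ is at distance $\ell$ from the support of $O$, then $\ell$ iterations yield

$$
u_x(\tau)\le2\min\{1,(C|\tau|)^\ell/\ell!\}. \tag{4}
$$

Fix a parity, and let $P_E$ project on the states of this parity with $H\le E$. Write $\vec I_x$ for $\vec I_{x1}$ and put

$$
\mu(E)=\max_x\|P_EI_x^jP_E\|.
$$

By pseudospin symmetry this does not depend on the component $j$.

Following Hastings,$^{10}$ I use an energy filter. Take a Schwartz function $\varphi$ with integral one and Fourier transform supported in $[-1,1]$. For $0<\eta\le1$ the operator $\tilde I_y=\int\eta\varphi(\eta\tau)I^1_y(\tau)\,d\tau$ changes the energy by at most $\eta$. Conservation of pseudospin gives $\sum_y\tilde I_y=\sum_yI_y^1$, whence

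$$
iI_x^3=\sum_y[\tilde I_y,I_x^2].
$$

Between two projectors $P_E$, each term has norm at most $C\mu(E+\eta)^2$, because only intermediate states below $E+\eta$ contribute. By (4) and the rapid decay of $\varphi$, its norm is also at most $C[\eta(1+\ell)]^{-4(d+1)}$, where $\ell=\mathrm{dist}(x,y)$. Multiply the first bound to the power $3/4$ by the second to the power $1/4$, and sum over $y$. The result is

$$
\mu(E)\le C\eta^{-(d+1)}\mu(E+\eta)^{3/2}. \tag{5}
$$

Apply (5) successively with widths $\eta/2,\eta/4,\dots$. The numbers $\mu_k=\mu(E-\eta+2^{-k}\eta)$ obey $\mu_k\le C(2^k/\eta)^{d+1}\mu_{k-1}^{3/2}$. If $C(8/\eta)^{d+1}\mu_0^{1/2}\le1$, induction gives $\mu_k\le4^{-k(d+1)}\mu_0$, and therefore $\mu(E-\eta)=0$. (A similar iteration with summable energy losses is applied to a stress tensor in Ref. 11.) The channels are equivalent, so we have shown:

*(A) If $\mu(E)$ is below a positive number depending only on $\eta,t,v,d,K$, then all states of the given parity with $H\le E-\eta$ are neutral.*

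Now fix an integer $p$ and take any sequence of models with $S\to\infty$ and $p\le M\le KS$. I shall prove that

$$
\mu(E)\to0\quad\text{for }E<\beta_p\ \text{(odd states)},\qquad\text{and for }E<\beta'_p\ \text{(even states)}. \tag{6}
$$

No odd state is neutral, so (A) then gives $\liminf\Delta_1\ge\beta_p$ and $\liminf\Delta_2\ge\beta_p'$. This implies (2). Indeed, a sequence of counterexamples would have a subsequence with $M$ constant, where we take $p=M$, or with $M\to\infty$, where we take $p$ large.

Below, $o(1)$ refers to this sequence, and I pass to subsequences whenever a limit is needed. Let $o$ be a site where the maximum in $\mu(E)$ is attained. The degrees are bounded, so we may assume that the balls around $o$, with their signs and hoppings, converge to those of a limit lattice. Its sites label the sites near $o$ in the finite lattices.

The first point is that the spins become static. One has $\|[N_x^j,[N_x^j,H]]\|\le CM/S^2\le C/S$. Expand the inequality $e^{i\theta N_x^j}He^{-i\theta N_x^j}\ge0$ with a second order remainder, and take $\theta=\pm\sqrt S$. This gives $\pm i[N_x^j,H]\le CS^{-1/2}(H+1)$, and hence

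$$
\|[G,N_x^j]\|\le CS^{-1/2},\qquad G=(H+1)^{-1}. \tag{7}
$$

By polynomial approximation, $\|[g(H),N_x^j]\|\to0$ for every continuous $g$ vanishing at infinity.

Suppose that $\mu(E)$ stays away from zero. Choose $E<E'<E''$ below the threshold in (6). Let $g$ be continuous, equal to one below $E$ and to zero above $E'$. Let $\hat g$ be $g(H)$ times the parity projector, and put $Z=\hat gI_o^-\hat g$. Then $\|Z\|\ge\mu(E)$.

The operators $Z^+Z$ and $N_x^j$ commute up to $o(1)$. Enumerate them as $O_1,O_2,\dots$. Modulo sequences tending to zero in norm, they generate a commutative $C^*$-algebra. It has a character $\chi$ with $\chi(Z^+Z)=\lim\|Z\|^2$. The vectors $\vec n_x=\chi(\vec N_x)$ have unit length, since $\vec N_x^2=1+1/S$.

The element $\sum_k2^{-k}(O_k-\chi(O_k))^2$ is not invertible, so along a subsequence its lowest eigenvalue tends to zero. Let $\xi$ be the corresponding unit eigenvector, and put $\Phi=\hat g\xi$ and $\Psi=\hat gZ\xi$. Then

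$$
\langle\Psi|I_o^-|\Phi\rangle=\|Z\xi\|^2\not\to0, \tag{8}
$$

while $(N_x^j-n_x^j)\Phi\to0$ and $(N_x^j-n_x^j)\Psi\to0$ for every $x$.

Let $B$ be the ball of radius $R$ around $o$, and let $\kappa=R|B|$. We let $R\to\infty$ so slowly that $\kappa|B|S^{-1/2}\to0$ and

$$
\kappa\sum_{x\in B}\sum_j\|(N_x^j-n_x^j)\psi\|\to0 \tag{9}
$$

for $\psi=\Phi,\Psi$. For any texture $n$, that is, any field of unit vectors on the limit lattice, define

$$
H[n]=H+\sum_{x\in B}\Big\{\kappa(\vec N_x-\vec n_x)^2+\varepsilon_x\sum_{\alpha\le p}\vec\sigma_{x\alpha}\cdot(\vec N_x-\vec n_x)\Big\}. \tag{10}
$$

Inside $B$, the first $p$ channels now couple to $\vec n_x$ instead of $\vec N_x$. Completing the square gives, for *every* texture,

$$
H[n]\ge H-\frac{3p^2|B|}{4\kappa}=H-o(1). \tag{11}
$$

For the texture found above, $(H[n]-H)\psi\to0$ whenever (9) holds. Property (9) is preserved by bounded electron operators and, by (7), also by $G$. The resolvent identity and polynomial approximation therefore give

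$$
g(H[n])\psi-g(H)\psi\to0 \tag{12}
$$

for bounded $\psi$ obeying (9) and every continuous $g$ vanishing at infinity. In particular, up to $o(1)$, both $\Phi$ and $\Psi$ lie in the spectral subspace $H[n]\le E''$.

For any texture, introduce the one-particle Hamiltonian on the limit lattice,

$$
h=T-\varepsilon\,\vec n\cdot\vec\sigma,\qquad\lambda=\mathrm{dist}(0,\mathrm{spec}\,h).
$$

Let $P_+$ be its spectral projector on $[0,\infty)$, and let $P_-=1-P_+$. For a square summable spinor $f$ and $\alpha\le p$, put $c_\alpha(f)=\sum_{x\in B}\bar f_{xa}c_{x\alpha a}$. Then $[H[n],c_\alpha(f)]=-c_\alpha(hf)+o(1)$ in norm, and so

$$
e^{i\tau H[n]}c_\alpha(f)e^{-i\tau H[n]}=c_\alpha(e^{i\tau h}f)+o(1). \tag{13}
$$

Integrate (13) against a Schwartz function whose Fourier transform equals one on $[\lambda,\|h\|]$ and vanishes below $\lambda-\eta$. Treat the negative spectrum in the same way and take adjoints. We obtain:

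*(B) For any $\eta>0$, each of $c_\alpha(P_+f)$ and $c^+_\alpha(P_-f)$ differs by $o(1)$ from an operator which lowers $H[n]$ by at least $\lambda-\eta$.*

I now come to the main inequality. Take any texture and any unit vectors $\psi$ with $w=\lim\langle\psi|H[n]|\psi\rangle<\infty$. Define

$$
\gamma_{ya,xb}=\lim\frac1p\sum_{\alpha\le p}\langle\psi|c^+_{x\alpha b}c_{y\alpha a}|\psi\rangle,\qquad\mathcal E=1-2\gamma-A^{-1}h,\qquad A=(T^2+1)^{1/2}.
$$

Note that $0\le\gamma\le1$. The claim is that for every Hilbert–Schmidt operator $F$,

$$
|\mathrm{Tr}\,F^+\mathcal E|^2\le(8+2\pi)\,\frac wp\,\|F\|_2^2. \tag{14}
$$

Suppose first that $\vec n$ is constant, which corresponds to Néel order. Since $T\varepsilon=-\varepsilon T$, we have $h^2=A^2$. Thus $\lambda\ge1$ and $\mathcal E=2(P_--\gamma)$.

Choose finitely many orthonormal modes in the ranges of $P_+$ and $P_-$, and orthonormalize their restrictions to $B$, which changes them by $o(1)$. Let $\mathcal N$ count particles in the former and holes in the latter, in the first $p$ channels. By (B) and (11), any product of $k$ of the corresponding annihilators is $o(1)$ on the subspace $H[n]\le k(1-2\eta)$. Hence, in the state $\psi$,

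$$
\mathrm{Prob}(\mathcal N\ge k)\le\mathrm{Prob}\big(H[n]>k(1-2\eta)\big)+o(1).
$$

Sum over $k$, let $\eta\to0$ and exhaust the modes. This gives $\mathrm{Tr}\,P_+\gamma P_++\mathrm{Tr}\,P_-(1-\gamma)P_-\le w/p$. Since $0\le\gamma\le1$,

$$
\|\mathcal E\|_2^2=4\,\mathrm{Tr}\,P_+\gamma^2P_++4\,\mathrm{Tr}\,P_-(1-\gamma)^2P_-\le4w/p. \tag{15}
$$

A general texture is reduced to a constant one by two spin reflections. I use the matrix representation of Refs. 4 and 5 and the trace inequality of Ref. 12, keeping the square that the latter discards.

Choose a quantization axis and write $n_x^1+in_x^2=r_xe^{i\theta_x}$ with $r_x\ge0$. Put $\vec n_x'=(r_x,0,n_x^3)$. Take a basis $|s\rangle$ of eigenvectors of all $S_x^3$, with phases such that $N_x^\pm=N_x^1\pm iN_x^2$ have nonnegative entries. Represent $\psi$ by matrices $X_s$ on the Fock space of spinless fermions $a_{x\alpha}$, with $\|\psi\|^2=\sum_s\mathrm{Tr}X_s^+X_s$ and

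$$
c_{x\alpha\uparrow}X=\Pi\,a_{x\alpha}X,\qquad c_{x\alpha\downarrow}X=\varepsilon_x\Pi\,Xa_{x\alpha},\qquad\Pi=(-1)^{\sum a^+a}.
$$

These operators obey the canonical relations. With the channel index suppressed,

$$
c^+_{x\uparrow}c_{y\uparrow}X=a_x^+a_yX,\qquad c^+_{x\downarrow}c_{y\downarrow}X=\varepsilon_x\varepsilon_yXa_ya_x^+,\qquad c^+_{x\uparrow}c_{y\downarrow}X=\varepsilon_ya_x^+Xa_y. \tag{16}
$$

Take singular value decompositions $X_s=U_s\Sigma_sV_s^+$. Define unit vectors $\psi_1$ and $\psi_2$ by the matrices $U_s\Sigma_sU_s^+$ and $V_s\Sigma_sV_s^+$.

The penalty in (10) is linear in $\vec N_x$ up to a constant. The hopping and all longitudinal terms of $H[n]$ act as $X_s\mapsto Q_sX_s+X_sQ_s$, with Hermitian $Q_s$ that are the same for $n$ and $n'$. Their expectation in $\psi$ is therefore the mean of those in $\psi_1$ and $\psi_2$.

The transverse terms are of three kinds, each with its adjoint:

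$$
-\varepsilon_xN_x^-c^+_{x\uparrow}c_{x\downarrow},\qquad-\kappa r_xe^{i\theta_x}N_x^-,\qquad-\varepsilon_xr_xe^{-i\theta_x}c^+_{x\uparrow}c_{x\downarrow}.
$$

Their expectations are sums of terms $-2\,\mathrm{Re}\,[z\,\mathrm{Tr}X_{s'}^+q^+X_sq]$, with $q=a_{x\alpha}$ or $q=1$. In $H[n']$ each coefficient $z$ is replaced by $|z|$. Put

$$
q^{(1)}=\Sigma_s^{1/2}U_s^+qU_{s'}\Sigma_{s'}^{1/2},\qquad q^{(2)}=\Sigma_s^{1/2}V_s^+qV_{s'}\Sigma_{s'}^{1/2}.
$$

The trace equals the Hilbert–Schmidt product $\langle q^{(1)},q^{(2)}\rangle$, and

$$
-2\,\mathrm{Re}\,z\langle q^{(1)},q^{(2)}\rangle=|z|\,\|e^{-i\arg z}q^{(1)}-q^{(2)}\|_2^2-|z|\,\|q^{(1)}\|_2^2-|z|\,\|q^{(2)}\|_2^2 .
$$

The last two terms give the mean of the corresponding expectations for $H[n']$ in $\psi_1$ and $\psi_2$. I keep the square only for terms of the third kind. For these $s'=s$, and from now on the sum over $s$ is included in the scalar product. With $w_i=\lim\langle\psi_i|H[n']|\psi_i\rangle$ we get

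$$
w\ge\tfrac12(w_1+w_2)+D,\qquad D=\lim\sum_{x\in B,\,\alpha\le p}r_x\|b_{x\alpha}\|_2^2,\qquad b_{x\alpha}=e^{i\theta_x}a^{(1)}_{x\alpha}-a^{(2)}_{x\alpha}. \tag{17}
$$

By (11), $w_1$ and $w_2$ are nonnegative.

Let $\mathcal E^{(i)}$ be the matrix $\mathcal E$ for $\psi_i$ and $n'$. By (16), the spin flip amplitudes in $\psi$ are

$$
\langle c^+_{x\uparrow}c_{y\downarrow}\rangle=\varepsilon_y\langle a_x^{(1)},a_y^{(2)}\rangle,\qquad\langle c^+_{x\downarrow}c_{y\uparrow}\rangle=\varepsilon_x\langle a_x^{(2)},a_y^{(1)}\rangle .
$$

In $\psi_i$ both superscripts equal $i$. Expressing the first factors through $b_x$, we obtain in spin blocks

$$
\mathcal E=\begin{pmatrix}\mathcal E^{(1)}_{\uparrow\uparrow}&\mathcal E^{(1)}_{\uparrow\downarrow}e^{-i\theta}\\ \mathcal E^{(2)}_{\downarrow\uparrow}e^{i\theta}&\mathcal E^{(2)}_{\downarrow\downarrow}\end{pmatrix}+\mathcal R. \tag{18}
$$

The remainder $\mathcal R$ has only the two spin flip blocks. Their $(y,x)$ entries have moduli $|\frac2p\sum_{\alpha\le p}\langle b_{x\alpha},a^{(i)}_{y\alpha}\rangle|$, $i=1,2$.

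To bound it, let $a=\sum_y\bar f_ya_{y\alpha}$, and let $Y$ denote the matrices of $\psi_i$. Then

$$
\|a^{(i)}\|_2^2=\langle aY,Ya\rangle\le\tfrac12\big(\|aY\|_2^2+\|Ya\|_2^2\big)=\tfrac12\|f\|^2 .
$$

By duality, $\sum_y|\langle b,a_{y\alpha}^{(i)}\rangle|^2\le\frac12\|b\|_2^2$ for every $b$. Hence $\|\mathcal Rr^{1/2}\|_2^2\le4D/p$.

The matrices $Y$ are Hermitian and $A$ commutes with $\varepsilon$. Therefore (16) also gives $\mathcal E^{(i)}_{\downarrow\downarrow}=-\varepsilon\mathcal E^{(i)}_{\uparrow\uparrow}\varepsilon$ and $\mathcal E^{(i)}_{\downarrow\uparrow}=\varepsilon\mathcal E^{(i)}_{\uparrow\downarrow}\varepsilon$. The two block rows of $\mathcal E^{(i)}$ thus have equal norms, and the first matrix in (18) has squared norm $\frac12\sum_i\|\mathcal E^{(i)}\|_2^2$. If $\|\mathcal E^{(i)}\|_2^2\le k\,w_i/p$ for some constant $k$, then (17), (18) and the Schwarz inequality give

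$$
|\mathrm{Tr}\,F^+\mathcal E|^2\le\big(k\|F\|_2^2+4\|Fr^{-1/2}\|_2^2\big)\,w/p. \tag{19}
$$

The axis is at our disposal, because $H$ is rotation invariant. If $n$ is coplanar, take the axis normal to its plane. Then $r=1$ and $n'$ is constant, so (15) and (19) give $\|\mathcal E\|_2^2\le8w/p$.

For a general $n$, the texture $n'$ is coplanar, so (19) holds with $k=8$ for every axis with all $r_x>0$. The average of $1/r_x$ over all axes is $\pi/2$. Averaging (19) proves (14).

We can now bound the cost of a level inside the gap. Return to the texture of $\Phi$ and $\Psi$, and let $w_0$ be the limit of the lowest eigenvalue of $H[n]$. By (8) and (12), $w_0\le E''$.

The antiunitary map $f\mapsto f'=\varepsilon\sigma^2\bar f$ reverses the sign of $h$, and $f'$ is orthogonal to $f$. So there is a finitely supported unit $f$ with $\|(h-\lambda)f\|=\|(h+\lambda)f'\|\le\eta$.

Let $q$ be one of the $2p$ operators $c_\alpha(f)$, $c^+_\alpha(f')$. Then $[H[n],q]=-\lambda q+O(\eta)$. The measurement with Kraus operators $q$ and $qq^+$ changes the mean energy by $-\lambda\langle q^+q\rangle+O(\eta)$. Hence at least one of its outcomes raises the energy by no more than $C\eta$. That outcome is annihilated by $q$, and the other measurements preserve this property.

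Start from a ground state of $H[n]$ and do this for all $2p$ operators. We obtain a state with $w\le w_0+C\eta$, $\gamma f=0$ and $\gamma f'=f'$. For $F=|f\rangle\langle f|-|f'\rangle\langle f'|$ we have $\|F\|_2^2=2$. Since $\|A^{-1}\|\le1$, we also have $|\mathrm{Tr}\,F\mathcal E|\ge2(1-\lambda-\eta)$. Inserting this in (14) and letting $\eta\to0$ gives

$$
w_0\ge\frac{p\,(1-\lambda)_+^2}{4+\pi}\ge\frac p8(1-\lambda)_+^2. \tag{20}
$$

To finish the proof of (6), apply $c_1(P_+f)$ or $c_1^+(P_-f)$, with arbitrary $f$, to $\Phi$ or $\Psi$. By (B), the result lies up to $o(1)$ in the subspace $H[n]\le E''-\lambda+\eta$. I claim that it tends to zero.

In the odd case $E''<\beta_p\le\lambda+w_0$ by (20). For small $\eta$ the subspace is therefore eventually empty.

The even case is treated after the odd one, so we may use $\liminf\Delta_1\ge\beta_p$. Here $w_0\le E''<2$, and (20) gives $\lambda\ge(1-4/\sqrt p)_+$. Consequently $E''-\lambda+\eta<\beta_p$ for small $\eta$. But the resulting vector is odd, and by (11) odd states have $H[n]\ge\beta_p-o(1)$. This proves the claim.

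Now split both annihilators in $I_o^-$ into their $P_+$ and $P_-$ parts. All these parts anticommute. In each of the four products, either a $P_+$ part can be moved onto $\Phi$ or a $P_-$ part onto $\Psi$. Hence $\langle\Psi|I_o^-|\Phi\rangle\to0$, contrary to (8). This proves (6) and (2).

The statement about the conductivity follows from a selection rule familiar for the Hubbard model.$^{13}$ The rotation $\exp(i\pi\sum_\alpha I_\alpha^1)$ fixes every neutral state and reverses every bond current. Thus the current has no matrix elements between neutral states. By (2) the ground states are neutral, so $j_k|0\rangle$ contains only energies of at least $\Delta_2$. Part (i) is proved.

For (ii), take a unit spinor $f$ on the finite lattice with $\|Tf\|=\zeta$, and let $c_1(f)$ now include all sites. The operator $W=c_1(f)+c_1^+(f)$ is unitary and changes parity. The commutator $[H,W]$ is affine in the spins. In the coherent state representation$^{14}$ each $\vec N_x$ is replaced by $(1+1/S)\vec n_x$, and the commutator becomes $c_1^+(u)-c_1(u)$ with $\|u\|\le\zeta+1+1/S$. Hence $\|[H,W]\|\le\zeta+1+1/S$. Applying $W$ to an even ground state proves (ii). If a ground state is odd, then $\Delta_1=0$.

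For (iii), let $\rho_x=2I^3_x$ and $\rho=\sum_x\varepsilon_x\rho_x$ refer to the first channel. Correlations between the densities of different channels vanish in a neutral state. The continuity equation then gives

$$
\frac1{Me^2}\int_0^\infty\cos(\omega\tau)\,\sigma(\omega,\pi)\,d\omega=\frac{\pi}{8iL}\langle0|[\rho(\tau),\dot\rho]|0\rangle .
$$

By (4) and Lévy's continuity theorem, it is enough to show that each $\langle[\rho_x(\tau),\dot\rho_o]\rangle$ tends to its value $z_0$ for free electrons in the Néel field.

Repeat the construction leading to (8) with $p=1$ and with $I_o^-$ replaced by $O=[\rho_x(\tau),\dot\rho_o]-z_0$. Take $E=0$, and let $E'\to0$ so slowly that $[\hat g,N_y^j]$ still tends to zero. For $q=\rho_x$ or $q=\dot\rho_o$, the norm $\|Hq\hat g\|$ is bounded, because $\|[H,q]\|\le C$. So the exponentials $e^{\pm i\tau H}$ in $\hat gO\hat g$ can be cut off at a large energy with uniformly small error. Therefore (7) and (12) apply to them.

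If $\|\hat gO\hat g\|$ stays away from zero, we obtain $\Phi$ and $\Psi$ with vanishing energy and $\langle\Psi|O|\Phi\rangle\not\to0$. Then $w_0=0$, so $\lambda\ge1$ by (20). By (B), both vectors are asymptotically annihilated by all $c_1(P_+f)$ and $c_1^+(P_-f)$. In particular $1-2\gamma=\mathrm{sgn}\,h$ for $\Phi/\|\Phi\|$.

On the other hand, (14) with $w=0$ gives $1-2\gamma=A^{-1}h$. It follows that $h^2=A^2$, which means $\vec n_x=\vec n_y$ on every bond. Equation (13) and Wick's theorem now give $\langle\Psi|O|\Phi\rangle\to0$, a contradiction.

It remains to evaluate the free expression, with the original units restored. The bands are $\pm E_k$, where $E_k=(\cos^2k+m^2)^{1/2}$, and the interband element of $\rho$ has modulus $|\cos k|/E_k$. The limit is therefore

$$
\frac{\pi\omega}4\int_{-\pi}^\pi\frac{dk}{2\pi}\,\frac{\cos^2k}{E_k^2}\,\delta(\omega-2E_k),
$$

which equals (3). The theorem is proved.

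For the chain, the bounds match when $M$, $S$ and $L$ all grow at fixed $m$, with $M/S$ bounded. Parts (i) and (ii) give $\Delta_1\to|J|S$. Parts (i) and (iii) show that the lower edge of absorption at $k=\pi$ tends to $2|J|S$.

The spin excitations lie far below this edge. If a ground state is a spin singlet, $N_x^3|0\rangle$ is a triplet with squared norm at least $1/3$. The double commutator used for (7) then bounds the spin gap by $CmM/S^2$. Hence at large $S$ there is neither a threshold at three spin gaps nor a pseudogap, whatever the parity of $2S-M$.

The disagreement with Ref. 2 can be traced to one identification. With $c_x=i^x\psi_R+(-i)^x\psi_L$, the leading staggered part of $c_x^+c_{x+1}$ is $-i(-1)^x(\psi_R^+\psi_L-\psi_L^+\psi_R)$. This operator is Hermitian, so it cancels in the current and survives in the bond energy. The bilinear related in Ref. 2 to the topological charge density is thus the dimerization.

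The selection rule holds for all $M$ and $S$, but the lower bounds (2) have been proved only for large $S$ and bounded $M/S$. The threshold $S_0$ comes from compactness. It is not explicit and may grow as $|J|S$ decreases relative to the bandwidth. The argument does not reach $S=1/2$.
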